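\documentclass{article}

\usepackage[hmargin=3.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\re}{Re}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\title{Reeb--Thurston stability for \\ high-dimensional confoliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Thurston's stability theorem from foliations to confoliations in every odd dimension. Consider a tame confoliation of a closed connected manifold whose closed leaves are symplectic. If one closed leaf has vanishing first Betti number, then the confoliation is a fibration over the circle. The leaf need not contain any pseudo-holomorphic curve, and for K\"ahler leaves the condition on the Betti number is optimal. We also prove a stability theorem for characteristic leaves of any dimension. As an application, a symplectic foliation with a closed leaf of vanishing first Betti number has no smooth contact approximation in either of the two senses of Gironella and Yu. Finally, the pull-back of a contact structure to a surface bundle is a smooth limit of contact structures if and only if the fiber is not a sphere. The rigidity statements all come from one curvature estimate, deduced from the cohomological invariance of symplectic volume.
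\end{abstract}

\section{Introduction}
\label{sec:intro}

One closed leaf can determine a codimension one foliation completely. Reeb \cite{Re} proved that a cooriented foliation of a closed connected manifold is a fibration over the circle as soon as it has a closed leaf $L$ with finite fundamental group. Thurston \cite{Th} then found the sharp hypothesis, which is $H^1(L;\bR)=0$.

Eliashberg and Thurston \cite{ET} discovered that, in dimension $3$, this phenomenon survives when the equation $\alpha\wedge\d\alpha=0$ is relaxed to the inequality $\alpha\wedge\d\alpha\geq0$. The plane fields so obtained are their \emph{confoliations}, which interpolate between foliations and contact structures. A confoliation tangent to an embedded sphere is forced to be the product foliation of $\bS^1\times\bS^2$ \cite[Proposition 1.3.9]{ET}. That foliation is also the only exception to their theorem on approximation by contact structures.

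\bigskip

This paper is about higher dimensions, where confoliations were studied by Altschuler and Wu \cite{AW} and, from a symplectic point of view, by Cardona and Gironella \cite{CG}. The work closest to ours is that of Gironella and Yu \cite{GY}. They prove Reeb stability in dimension $5$ for the leaf $\bS^2\times\bS^2$, assuming among other things that the confoliation is tame, geodesible, already integrable near the leaf, and bounds a suitable symplectic filling or cobordism \cite[Corollary 6]{GY}. They also show that the product foliation of $\bS^1\times\bS^2\times X$, with $X$ symplectically aspherical, has no contact approximation in either of two senses that they introduce \cite[Corollary 10]{GY}. Both proofs follow the holomorphic spheres of the leaf.

The $2$-sphere is at the same time the only closed oriented surface covered by holomorphic spheres and the only one with $H^1=0$. In higher dimensions these are very different properties, and one would like to know which of them governs stability. We show that Thurston's cohomological condition is enough. For instance, a K3 surface or a smooth hypersurface of any degree in $\bC P^{n+1}$, $n\geq2$, is as stable as $\bS^2$.

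\medskip

Let us fix the terminology. All objects are smooth and all hyperplane fields are cooriented. The \textbf{characteristic distribution} of $\eta=\ker\alpha$ on $M^{2n+1}$ is $\cK_\eta=\ker(\d\alpha|_\eta)$. A \textbf{$J$-confoliation} is a hyperplane field $\eta$ with a complex structure $J$ such that
\begin{equation}
\label{eq:ET}
\d\alpha(v,Jv)\geq0\qquad\text{for all }v\in\eta .
\end{equation}
This is the definition proposed in \cite{ET}. The \emph{tame c-symplectic confoliations} $(\eta,\CS_{\eta,\mu})$ of \cite{CG,GY} are a special case: there, one also gives a $2$-form $\mu$ on $\eta$ that tames $J$, and asks that equality hold in \eqref{eq:ET} only on $\cK_\eta$.

A \textbf{closed characteristic leaf} is a closed connected submanifold $L$ of positive dimension with $TL=\cK_\eta|_L$. If $\dim L=2n$, that is, if $L$ is a hypersurface tangent to $\eta$, we call it a \textbf{closed leaf}. The distribution $\cK_\eta$ is always $J$-invariant (see Section \ref{sec:connection}), and we say that $L$ is \textbf{symplectic} if $J|_{TL}$ is tamed by some symplectic form on $L$. This is automatic when $\dim L=2$. For a tame c-symplectic confoliation it holds whenever a positive multiple of $\mu|_L$ is closed, and hence in the presence of a weak filling or semi-filling.

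\subsection{Stability of closed leaves}

Our main result is the following.

\begin{thm}
\label{thm:main}
Let $(\eta,J)$ be a $J$-confoliation on $M^{2n+1}$, and let $L$ be a symplectic closed leaf with $H^1(L;\bR)=0$.
\begin{enumerate}
\item The leaf $L$ has a neighborhood $L\times(-1,1)$ in which $\eta$ is tangent to all the slices $L\times\{z\}$.
\item If $M$ is closed and connected and all closed leaves are symplectic, then $\eta$ is tangent to the fibers of a fibration $M\to\bS^1$ with fiber $L$.
\end{enumerate}
\end{thm}

For $n=1$ this is the statement of Eliashberg and Thurston for smooth confoliations, and for $n=2$ it contains \cite[Corollary 6]{GY}. Nothing is assumed about the integrability of $\eta$ near $L$.

\begin{rmk}
Let $J$ be a tamed almost complex structure on a symplectic manifold, and let $M$ be a closed connected weakly $J$-convex real hypersurface. Theorem \ref{thm:main} says that if $M$ contains one closed complex hypersurface with $b_1=0$, then $M$ is Levi-flat and fibered by such hypersurfaces. For integrable $J$ one would look for them by deformation theory. For general $J$ and $n\geq2$ the equation of complex hypersurfaces is overdetermined, and it is the convexity of $M$ that produces the solutions.
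\end{rmk}

Each hypothesis is needed.

\begin{prop}
\label{prop:sharp}
In each of the following cases, $L\times\bS^1$ carries a non-integrable hyperplane field $\eta$ that is tangent to an open set of slices $L\times\{z\}$.
\begin{enumerate}
\item $L$ is any closed K\"ahler manifold with $H^1(L;\bR)\neq0$, and $\eta$ is a $J$-confoliation for the complex structure of $L$.
\item $L=\bS^3\times\bS^3$, and $\eta$ is a $J$-confoliation.
\item $L=\bC P^2$, and $\eta$ is a c-symplectic confoliation in the sense of \cite{CG}, with $\mu$ the Fubini--Study form.
\end{enumerate}
\end{prop}

So a K\"ahler manifold is a stable leaf exactly when $b_1=0$. The last example, which cannot be tame, shows that holomorphic spheres and a closed form $\mu$ do not by themselves give stability.

\medskip

Here is the idea of the proof. Near $L$, the hyperplane field is a connection $a$ on an interval bundle over $L$, and its curvature $F$ is exact on each slice up to an error that is quadratic in $a$. If $\omega$ tames $J$, then so does $\omega+tF$ for all $t\geq0$. The volume of this form grows at least like $t\|F\|_{L^1}$. On the other hand, adding an exact form to $\omega$ does not change its volume. Hence $F$ is no larger than the quadratic error. When $H^1(L;\bR)=0$ the slices can be chosen so that $F$ controls $a$ in turn. Up to an interpolation, $a$ is then bounded by its own square, so it vanishes if it is small.

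Several ingredients are borrowed. The use of $H^1$ to control a first-order term is Thurston's \cite{Th}. The connection and its curvature are those of Lerman's contact fiber bundles \cite{Le}. The choice of slices imitates the Coulomb gauge \cite{Uh}. Estimates on cohomologous taming forms in terms of their volume are the theme of Donaldson's work \cite{Do}.

\subsection{Stability of characteristic leaves}

The method applies to leaves of any dimension. Call a closed characteristic leaf $L$ \textbf{regular} if $\cK_\eta$ has constant rank near $L$, so that it is a foliation there, and the holonomy of $L$ in this foliation is trivial. This is the setting of \cite[Theorems 1 and 3]{GY}.

\begin{thm}
\label{thm:char}
Let $(\eta,J)$ be a $J$-confoliation on a closed connected manifold $M$, and let $\Omega$ be a closed $2$-form on $M$ taming $J$ on $\cK_\eta$. Assume that $\rk\cK_\eta\leq2k$ everywhere, and that there is a regular closed characteristic leaf $L$ of dimension $2k$ with $H^1(L;\bR)=0$. Then $\rk\cK_\eta=2k$ everywhere, and every leaf of $\cK_\eta$ is closed and finitely covered by $L$. In particular $\eta$ is nowhere contact.
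\end{thm}

In the tame setting, a weak filling provides such an $\Omega$. We do not know if the upper bound on the rank can be dropped. For this reason, and because they allow leaves such as $\bS^2\times X$ with $b_1(X)>0$, the lower bounds $\rk\cK_\eta\geq2$ and $\rk\cK_\eta\geq4$ of \cite{GY} are not special cases of Theorem \ref{thm:char}.

\subsection{Contact approximations}

Gironella and Yu define \emph{tame} and \emph{strict} contact approximations of a c-symplectic confoliation, and show that both preserve weak fillability under suitable hypotheses. We recall what we need of these notions in Section \ref{sec:tame_strict}. Both are obstructed by the cohomology of a single leaf.

\begin{thm}
\label{thm:approx}
Let $(\eta,\CS_{\eta,\mu})$ be a c-symplectic confoliation with a regular closed characteristic leaf $L$ such that $H^1(L;\bR)=0$ and a positive multiple of $\mu|_L$ is closed.
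\begin{enumerate}
\item There is no contact $C^\infty$-approximation of $(\eta,\CS_{\eta,\mu})$ of tame or strict type.
\item If $L$ is a hypersurface, there is no strict $C^1$-approximation. Nor is there a tame $C^1$-approximation whose limit complex structure is compatible with some symplectic form on $L$.
\end{enumerate}
\end{thm}

By Thurston's theorem, a closed leaf of a foliation with $H^1(L;\bR)=0$ is always regular. So Theorem \ref{thm:approx} applies to every symplectic fibration over $\bS^1$ with simply connected fiber.

When the characteristic leaves are surfaces, no symplectic condition on the approximation is needed. We then get the same dichotomy as in dimension $3$.

\begin{thm}
\label{thm:bundles}
Let $(Y,\xi)$ be a closed connected contact manifold, and let $\pi\colon M\to Y$ be a bundle of closed connected oriented surfaces. The confoliation $\eta=(\d\pi)^{-1}(\xi)$ is a $C^\infty$-limit of contact structures if and only if the fiber is not a sphere.
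\end{thm}

The existence half extends the construction of Bourgeois on $Y\times\mathbb{T}^2$ \cite{Bo}, with the sections of Ibort, Mart\'inez Torres and Presas \cite{IMP} in place of an open book. The obstruction is related to the non-existence of small positive loops of contactomorphisms, for which see \cite{EP,CPS}.

\paragraph*{Outline.}
Section \ref{sec:prelim} describes a confoliation near a characteristic leaf as a connection, and chooses good slices for it. Section \ref{sec:estimate} contains the curvature estimate. Section \ref{sec:stability} proves Theorems \ref{thm:main} and \ref{thm:char} and Proposition \ref{prop:sharp}. Section \ref{sec:approx} proves Theorems \ref{thm:approx} and \ref{thm:bundles}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The connection near a characteristic leaf}
\label{sec:connection}

We first check that $\cK_\eta$ is $J$-invariant. If $v\in\cK_\eta$, then $v$ is a null vector of the non-negative quadratic form \eqref{eq:ET}. So $\d\alpha(v,Jw)+\d\alpha(w,Jv)=0$ for all $w\in\eta$. The first term vanishes, whence $Jv\in\cK_\eta$.

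\medskip

From now on $L$ is a closed connected Riemannian manifold of dimension $2k\geq2$, and $n=k+m$. We write $B_\rho\subset\bR^{2m+1}$ for the closed ball of radius $\rho$, with coordinates $y=(y_1,\ldots,y_{2m},z)$. In $L\times B_\rho$ we call $\{x\}\times B_\rho$ a \textbf{fiber} and $L\times\{y\}$ a \textbf{slice}.

Let $\eta=\ker\alpha$ be a hyperplane field on $L\times B_\rho$ that induces a contact structure $\xi$ on each fiber. For $m=0$ this means that $\eta$ is transverse to the fibers. The condition is $C^1$-open, and it holds near $L\times\{0\}$ if this slice is a characteristic leaf. Following \cite{Le}, let $\cH\subset\eta$ be the $\d\alpha$-orthogonal complement of $\xi$, so that $\eta=\cH\oplus\xi$. It is an Ehresmann connection, and we write the horizontal lift of a vector $X$ tangent to $L$ as
\[
X^h=X+a(X),\qquad a(\cdot,y)\in\Omega^1(L;\bR^{2m+1}).
\]
The \textbf{curvature} is the family of real $2$-forms $F(\cdot,y)$ on $L$ given by $F(X,Y)=\d\alpha(X^h,Y^h)$. The distribution $\cK_\eta$ is the horizontal lift of $\ker F$. Thus $\rk\cK_\eta\leq2k$, with equality exactly where $F=0$, and at those points $\cK_\eta=\cH$.

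Let $\beta(\cdot,y)$ be the restriction of $\alpha$ to the slice $L\times\{y\}$. Applied to $a$ or $\beta$, the symbols $\d$ and $\d^*$ refer to $L$.

\begin{lem}
\label{lem:structure}
Suppose that $\alpha(\partial_z)=1$. Then, pointwise,
\begin{align}
|\d\beta-F|&\leq C\,|a|\,\bigl(|a|+|\nabla_ya|\bigr),\label{eq:S1}\\
|\d a|&\leq C\,\bigl(|F|+|\nabla_yF|+|a|\,|\nabla_ya|\bigr).\label{eq:S2}
\end{align}
The constant depends only on an upper bound for $\|\alpha\|_{C^2}$ and a lower bound for the contact volume form $\alpha\wedge\d\alpha^m$ of the fibers. If $m=0$, then $\alpha=\d z-a$ and
\begin{equation}
\label{eq:S0}
F=-\d a-a\wedge\partial_za .
\end{equation}
\end{lem}

\begin{proof}
The form $\iota_{X^h}\d\alpha$ vanishes on $\xi$, so its restriction to the fibers is $\theta(X)\alpha$ for some function $\theta(X)$. Evaluating on $\partial_z$ gives
\[
\theta(X)=\d\alpha(X^h,\partial_z)=-\alpha([X^h,\partial_z])=\alpha(\partial_za(X)).
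\]
Substituting $X=X^h-a(X)$ and $Y=Y^h-a(Y)$ in $\d\alpha(X,Y)$, we find
\[
\d\beta(X,Y)=F(X,Y)-\theta(X)\alpha(a(Y))+\theta(Y)\alpha(a(X))+\d\alpha(a(X),a(Y)).
\]
This proves \eqref{eq:S1}.

Now let $X,Y$ be commuting local vector fields on $L$. The field
\[
V=[X^h,Y^h]=\d a(X,Y)+[a(X),a(Y)]
\]
is tangent to the fibers, and $\alpha(V)=-F(X,Y)$. This gives \eqref{eq:S0}. If $W$ is a section of $\xi$, then $[X^h,W]$ is tangent to the fibers and $\alpha([X^h,W])=-\d\alpha(X^h,W)=0$. So bracketing with $X^h$ or $Y^h$, and therefore with $V$, preserves the sections of $\xi$. In other words, $V$ is a contact vector field on each fiber. It is determined by its Hamiltonian $h=\alpha(V)$ through $\iota_V\d\alpha|_\xi=-\d h|_\xi$. Hence $|V|\leq C(|F|+|\nabla_yF|)$, and \eqref{eq:S2} follows.
\end{proof}

\subsection{A choice of slices}
\label{sec:gauge}

A change of coordinates $\Psi(x,y)=(x,u_y(x))$ keeps the fibers and replaces the slices by the graphs of the maps $u_y\colon L\to\bR^{2m+1}$. It changes $a$, but it does not change $\cH$ or $F$. We say that the coordinates are \textbf{coercive} if
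\begin{equation}
\label{eq:coercive}
\|a(\cdot,y)\|_{L^2(L)}\leq C_L\,\|\d a(\cdot,y)\|_{L^2(L)}\qquad\text{for all }y,
\end{equation}
where $C_L$ is a constant, fixed in the next proof, that depends only on $L$.

\begin{lem}
\label{lem:gauge}
Assume that $H^1(L;\bR)=0$.
\begin{enumerate}
\item Suppose that $a$ and $\nabla_ya$ vanish along $L\times\{0\}$. Then there is a change of coordinates near $L\times\{0\}$, with $u_0=0$ and $D_yu|_{y=0}=\mathrm{id}$, that makes the coordinates coercive. Every horizontal section that is $C^3$-close enough to zero is one of the new slices.
\item Suppose that a sequence of connections satisfies $a_j\to0$ in $C^\infty(L\times B_2)$. Then, for large $j$, there are changes of coordinates $\Psi_j$ on $L\times B_1$ that make the coordinates coercive for the $j$-th connection and converge to the identity in $C^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
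For a map $u\colon L\to\bR^{2m+1}$ put $b(u)=a(\cdot,u)-\d u$. This form vanishes exactly when the graph of $u$ is horizontal. Consider the system
\begin{equation}
\label{eq:gauge}
\d^*b(u)=0,\qquad\frac1{\operatorname{vol}L}\int_Lu=y,
\end{equation}
for $u$ of class $C^{2,1/2}$. The first equation takes values in the $C^{0,1/2}$ functions of mean zero. In case 1, the maps $u=0$, $y=0$ solve \eqref{eq:gauge}. In case 2, the constant $u=y$ solves it for $a=0$. At these solutions the linearization in $u$ is the pair formed by $-\Delta$ and the mean, which is invertible.

The implicit function theorem gives a solution $u_y$, unique among nearby maps. Its parameter is $y$ near $0$ in case 1, and $(y,a_j)$ with $y\in B_1$ in case 2. By elliptic regularity the same argument applies in every H\"older space. So $u_y(x)$ is smooth in $(x,y)$, and in case 2 it converges to $y$ in $C^\infty$. In case 1, differentiating \eqref{eq:gauge} at $y=0$ gives $D_yu=\mathrm{id}$. A small horizontal section solves \eqref{eq:gauge} for some $y$, so it is one of the $u_y$ by uniqueness.

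Put $P=D_yu$. The connection form $\hat a$ in the new coordinates satisfies $P\hat a=b(u_y)$. Since $H^1(L;\bR)=0$, Hodge theory gives a constant $c$ with $\|b\|_{L^2}\leq c\|\d b\|_{L^2}$ for all coclosed $1$-forms $b$. Therefore
\[
\|P\hat a\|_{L^2}\leq c\,\|\d P\wedge\hat a\|_{L^2}+c\,\|P\,\d\hat a\|_{L^2}.
\]
For $y$ small in case 1, and for $j$ large in case 2, the matrix $P$ is as $C^1$-close to the identity as we wish. The first term on the right is then absorbed, and \eqref{eq:coercive} holds with $C_L=6c$.
\end{proof}

\section{A curvature estimate}
\label{sec:estimate}

\subsection{Uniformly compatible $2$-forms}

Let $\omega$ be a symplectic form on $L$, and orient $L$ by $\omega^k$.

\begin{defn}
A $2$-form $F$ on $L$ is \textbf{$\Lambda$-compatible} with $\omega$ if
\[
|\iota_v(\omega+tF)|\geq|v|/\Lambda\qquad\text{for all }v\in TL\text{ and all }t\geq0 .
\]
\end{defn}

The condition is unchanged when $F$ is multiplied by a positive function. For a curvature form, it is therefore independent of the choice of $\alpha$.

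\begin{lem}
\label{lem:tame}
Let $L\times\{0\}$ be a characteristic leaf of a $J$-confoliation $(\eta,J)$, and suppose that $\omega$ tames $J|_{TL}$. Then there are $\Lambda$ and $\rho>0$ such that $F(\cdot,y)$ is $\Lambda$-compatible with $\omega$ for all $y\in B_\rho$. The same holds for every $J'$-confoliation $(\eta',J')$ with $\eta'$ sufficiently $C^1$-close to $\eta$ and $J'$ sufficiently $C^0$-close to $J$.
\end{lem}

\begin{proof}
Define an endomorphism $E$ of $TL$, depending on $y$, by letting $(Ev)^h$ be the $\cH$-component of $Jv^h$ in $\eta=\cH\oplus\xi$. The two summands are $\d\alpha$-orthogonal, so
\[
F(v,Ev)=\d\alpha(v^h,Jv^h)\geq0 .
\]
At $y=0$ we have $E=J|_{TL}$. By continuity, there are positive constants with $|E|\leq C$ and $\omega(v,Ev)\geq c|v|^2$ for small $y$, and these bounds persist for $(\eta',J')$. Then $(\omega+tF)(v,Ev)\geq c|v|^2$ for $t\geq0$, and we can take $\Lambda=C/c$.
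\end{proof}

The next lemma is the only place where the proofs of the stability theorems use that $\omega$ is closed. We measure $2$-forms by their operator norm.

\begin{lem}
\label{lem:volume}
Let $F$ be $\Lambda$-compatible with $\omega$, and let $Q$ be a $2$-form such that $F+Q$ is exact. Then
\[
\|F\|_{L^1}\leq C\,\|Q\|_{C^0},
\]
where $C$ depends only on $L$, $\omega$ and $\Lambda$. In particular, an exact $\Lambda$-compatible form is zero.
\end{lem}

\begin{proof}
Let $t>0$ satisfy $t\|Q\|_{C^0}\leq1/(2\Lambda)$, and put $\sigma=\omega+t(F+Q)$. Then $|\iota_v\sigma|\geq|v|/(2\Lambda)$ for all $v$. The same holds with $t$ replaced by any smaller positive number, so $\sigma^k$ is a positive volume form. At each point there is an orthonormal coframe in which
\[
\sigma=\sum_{i=1}^k\lambda_i\,e^{2i-1}\wedge e^{2i},\qquad|\sigma|=\lambda_1\geq\cdots\geq\lambda_k\geq\frac1{2\Lambda}.
\]
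Hence $|\sigma^k|=k!\,\lambda_1\cdots\lambda_k\geq k!\,(2\Lambda)^{1-k}|\sigma|$. Since $\sigma$ is closed and cohomologous to $\omega$,
\[
k!\,(2\Lambda)^{1-k}\,\|\sigma\|_{L^1}\leq\int_L\sigma^k=\int_L\omega^k .
\]
Now $tF=\sigma-\omega-tQ$, so $t\|F\|_{L^1}\leq C'$, where $C'$ depends only on $L$, $\omega$ and $\Lambda$. Take $t=1/(2\Lambda\|Q\|_{C^0})$ if $Q\neq0$, and let $t\to\infty$ otherwise.
\end{proof}

\subsection{A gap for the connection form}

Put $r=6n+7$. On the compact $(2n+1)$-manifold $L\times B_1$, the Gagliardo--Nirenberg inequality \cite{Ni} reads
\begin{equation}
\label{eq:GN}
\|f\|_{C^1}\leq C\,\|f\|_{C^r}^{1/4}\,\|f\|_{L^1}^{3/4},
\end{equation}
the exponent of the $L^1$ norm being $(r-1)/(r+2n+1)=3/4$.

\begin{prop}
\label{prop:gap}
Let $\eta=\ker\alpha$ be as in Section \ref{sec:connection} on $L\times B_{\rho_0}$, with $\rho_0\leq1$ and $\alpha(\partial_z)=1$. Assume that the coordinates are coercive, and that $F(\cdot,y)$ is $\Lambda$-compatible with $\omega$ for all $y$. Then there is $c>0$ such that, for each $\rho\in(0,\rho_0]$, one of the following holds:
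\begin{enumerate}
\item $a=0$ and $F=0$ on $L\times B_\rho$;
\item $\|a\|_{C^1(L\times B_\rho)}\geq c\,\rho^{12}$.
\end{enumerate}
The constant $c$ depends only on $L$, $\omega$, $\Lambda$, an upper bound for $\|\alpha\|_{C^{r+1}}$ and a lower bound for the contact volume form of the fibers.
\end{prop}

\begin{proof}
Write $\|f\|_{s}$ for the $C^s$ norm of $(x,y)\mapsto f(x,\rho y)$ on $L\times B_1$, and $[f]$ for its $L^1$ norm. Since $\rho\leq1$, the norm $\|f\|_s$ is at most the usual $C^s$ norm on $L\times B_\rho$. Both $a$ and $F$ are smooth functions of the $1$-jet of $\alpha$, so $\|a\|_r$ and $\|F\|_r$ are bounded. The sign $\lesssim$ will hide constants that depend only on the data in the statement.

Let $\epsilon=\|a\|_1$, so that $\epsilon\lesssim1$, $|a|\leq\epsilon$ and $|\nabla_ya|\leq\epsilon/\rho$. On each slice $F$ differs from the exact form $\d\beta$ by the error \eqref{eq:S1}. Lemma \ref{lem:volume} gives $[F]\lesssim\rho^{-1}\epsilon^2$, and then \eqref{eq:GN} gives
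\[
\|F\|_1\lesssim\rho^{-3/4}\epsilon^{3/2}.
\]
By \eqref{eq:S2},
\[
|\d a|\lesssim\rho^{-1}\|F\|_1+\rho^{-1}\epsilon^2\lesssim\rho^{-2}\epsilon^{3/2}.
\]
Coercivity gives $[a]\lesssim\rho^{-2}\epsilon^{3/2}$. A second use of \eqref{eq:GN} yields
\[
\epsilon\lesssim\rho^{-3/2}\,\epsilon^{9/8}.
\]
So either $\epsilon\gtrsim\rho^{12}$, or $\epsilon=0$. In the second case $a=0$, and $F=0$ by the bound on $[F]$.
\end{proof}

In particular, under the hypotheses of Proposition \ref{prop:gap}:
\begin{equation}
\tag{$*$}
\label{eq:flat}
\text{if $a$ vanishes to infinite order along $L\times\{0\}$, then $a$ and $F$ vanish near it.}
\end{equation}

\section{Stability of compact leaves}
\label{sec:stability}

\subsection{The local statement}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Choose a tubular neighborhood $L\times(-1,1)$ and write $\alpha=\d z-a$, with $a(\cdot,0)=0$. Let $\omega$ be a symplectic form taming $J$ on $L$. By Lemma \ref{lem:tame}, $F(\cdot,z)$ is $\Lambda$-compatible with $\omega$ for small $z$.

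\emph{Claim.} If $a=z^ja_j+O(z^{j+1})$ for some $j\geq1$ and some $1$-form $a_j$ on $L$, then $\d a_j=0$.

Indeed, $a_j\wedge a_j=0$, so $a\wedge\partial_za=O(z^{2j})$. By \eqref{eq:S0} and Lemma \ref{lem:volume}, $\|F(\cdot,z)\|_{L^1}=O(z^{2j})$. By \eqref{eq:S0} again, $\|\d a(\cdot,z)\|_{L^1}=O(z^{2j})$. As $2j>j$, the claim follows.

For $j=1$ the claim shows that $a_1$ is closed, so $a_1=\d g$ for some function $g$ on $L$. After replacing the coordinate $z$ by $e^{-g}z$, we have $a=O(z^2)$. We may then apply Lemma \ref{lem:gauge}(1) and assume that the coordinates are coercive.

The claim holds in these coordinates as well. If $a=z^ja_j+O(z^{j+1})$, divide \eqref{eq:coercive} by $|z|^j$ and let $z\to0$. This gives $\|a_j\|_{L^2}\leq C_L\|\d a_j\|_{L^2}=0$. By induction on $j$, the form $a$ vanishes to infinite order along $L$. By \eqref{eq:flat} it vanishes near $L$, which means that $\eta=\ker\d z$ there.
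\end{proof}

\subsection{Limits of compact leaves}

\begin{lem}
\label{lem:limit}
Let $\eta$ be a hyperplane field on a closed Riemannian manifold $M$, with $\rk\cK_\eta\leq2k$ everywhere. Let $\iota_j\colon L^{2k}\to M$ be immersions tangent to $\cK_\eta$, with bounded volume. After reparametrizing and passing to a subsequence, they converge in $C^\infty$ to an immersion $\iota$, which is a finite covering of a closed characteristic leaf.
\end{lem}

\begin{proof}
The rank is upper semi-continuous, so the set $D=\{\rk\cK_\eta=2k\}$ is compact. Near a point of $D$, choose coordinates $(x,y)\in\bR^{2k}\times\bR^{2m+1}$ whose fibers are transverse to $\cK_\eta$ at that point. The construction of Section \ref{sec:connection} is local, so it gives a smooth connection $\cH$ that agrees with $\cK_\eta$ on $D$. In these coordinates, each local sheet of $\iota_j$ is a graph $y=u(x)$ with $\d u=a(x,u)$.

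Differentiating this equation bounds all derivatives of $u$. Finitely many such charts cover $D$. So, after embedding $M$ in a Euclidean space, the second fundamental forms of the $\iota_j$ and each of their covariant derivatives are uniformly bounded. A sequence of immersions of a closed connected manifold with these bounds, with bounded volume and with bounded image has a smoothly convergent subsequence after reparametrization \cite{Br}.

The limit $\iota$ has image in $D$ and is tangent to $\cK_\eta$. Two solutions of $\d u=a(x,u)$ through the same point coincide near that point. Hence the image of $\iota$ is an embedded submanifold, and $\iota$ is a covering of it.
\end{proof}

\subsection{The global statements}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $U$ be the union of the closed leaves with $b_1=0$. By part 1, each of them has a product neighborhood foliated by leaves diffeomorphic to it. So $U$ is open, and its component $U_0$ containing $L$ is a bundle with fiber $L$ over a connected $1$-manifold. If the base is a circle, then $U_0$ is compact, so $U_0=M$ and we are done.

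Suppose instead that $U_0\cong L\times\bR$, with leaves $L_t$ cooriented by increasing $t$. We bound the volume of $L_t$ for $t>0$. Let $\phi_s$ be the flow of a vector field positively transverse to $\eta$. An orbit can enter the compact region $L\times[0,t]$ only through $L_0$, and it leaves that region each time it meets $L_t$. So between two visits to $L_t$ it visits $L_0$.

An orbit segment of duration $1$ meets $L_0$ at most $N$ times, for some $N$. It therefore meets $L_t$ at most $N+1$ times. The map $L_t\times[0,1]\to M$, $(x,s)\mapsto\phi_s(x)$, is thus at most $(N+1)$-to-one. Its Jacobian is bounded below independently of $t$, so the volume of $L_t$ is bounded.

By Lemma \ref{lem:limit} with $k=n$, some sequence $L_{t_j}$ with $t_j\to\infty$ converges to a closed leaf $L_\infty$ that is finitely covered by $L$. Then $b_1(L_\infty)=0$, so $L_\infty\subset U$. As $L_\infty$ also lies in the closure of $U_0$, it lies in $U_0$. This is absurd, because the $L_{t_j}$ leave every compact subset of $U_0$.
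\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Orient $L$ by $J$ and put $V=\int_L\Omega^k$. Call \emph{box} a local diffeomorphism $\Phi\colon L\times\operatorname{int}B_1\to M$ whose slices are immersions tangent to $\cK_\eta$, with $\int_L\Phi^*\Omega^k=V$ on each slice. Let $U$ be the union of the images of all boxes. This set is open. It contains $L$, by Reeb's local stability theorem for the foliation $\cK_\eta$ near $L$ and by Stokes' theorem. It is enough to prove that $U$ is closed.

Let $p_j\in U$ converge to $p$, and let $\iota_j\colon L\to M$ be slices of boxes through $p_j$. On the compact set $\{\rk\cK_\eta=2k\}$, the form $\Omega^k$ is comparable to the Riemannian volume form of $\cK_\eta$. So the $\iota_j$ have bounded volume, and by Lemma \ref{lem:limit} we may assume that they converge to an immersion $\iota$ through $p$.

Extend $\iota$ to a local diffeomorphism from a neighborhood of the zero section in its normal bundle $\nu$, and pull back $\eta$ and $J$. The zero section is a characteristic leaf, and $\omega=\iota^*\Omega$ is a symplectic form on it that tames $J$. Near the zero section the fibers of $\nu$ are contact, so the connection $\cH$ is defined. For large $j$, after a reparametrization, $\iota_j$ lifts to a horizontal section $s_j$, and $s_j\to0$ in $C^\infty$. The neighboring slices of the same box lift too. They foliate a neighborhood of $s_j$ by horizontal sections.

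Consequently, the linearization of $\cH$ along $s_j$ has trivial parallel transport around every loop of $L$. Passing to the limit, the same is true along the zero section. Trivialize $\nu$ by parallel sections. In the resulting coordinates on $L\times B_\rho$, both $a$ and $\nabla_ya$ vanish along $L\times\{0\}$. Parallel transport preserves $\xi$, so we can choose the coordinate $z$ with $\alpha(\partial_z)>0$ along $L\times\{0\}$.

Now apply Lemma \ref{lem:gauge}(1), and rescale $\alpha$ so that $\alpha(\partial_z)=1$. For large $j$, the horizontal sections near $s_j$ are slices of the new coordinates. So $a(\cdot,y)=0$ for all $y$ in an open set that accumulates at $0$. By continuity of its derivatives, $a$ vanishes to infinite order along $L\times\{0\}$.

Lemma \ref{lem:tame} and \eqref{eq:flat} now give $a=0$ and $F=0$ near $L\times\{0\}$. There $\cK_\eta$ has rank $2k$ and is tangent to the slices. Each slice has $\Omega$-volume $\int_L\iota^*\Omega^k=V$. We have found a box through $p$.
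\end{proof}

\subsection{Examples of unstable leaves}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\chi\geq0$ be a function on $\bS^1=\bR/2\pi\mathbb{Z}$ that is not identically zero and vanishes on an interval. In each case we take $\eta=\ker(\d z-a)$, with $a$ a multiple of $\chi(z)$, and we identify $\eta$ with $TL$ by projection. Then $\eta$ is tangent to the slices on which $\chi$ vanishes, and its curvature is given by \eqref{eq:S0}.

1. By Hodge theory, $L$ has a non-zero closed holomorphic $1$-form $\sigma=\sigma_1+i\sigma_2$. For $a=\chi\re(e^{iz}\sigma)$ we get $F=\chi^2\sigma_1\wedge\sigma_2$. So $F(v,Jv)=\chi^2|\sigma(v)|^2\geq0$, and $F\not\equiv0$.

2. Give $L$ a Calabi--Eckmann complex structure. The Hopf map of the first factor is then a holomorphic submersion $L\to\bC P^1$. The pull-back of the area form is exact, say $\d\gamma$. For $a=-\chi\gamma$ we get $F=\chi\,\d\gamma$, which is non-negative on complex lines and not identically zero.

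3. Let $E\subset\bC P^2$ be a smooth cubic, and let $\sigma\neq0$ be a holomorphic $1$-form on $E$. By the symplectic neighborhood theorem, $E$ has a disk bundle neighborhood in which
\[
\mu=(1-cs^2)\,\mu_E+2s\,\d s\wedge\gamma .
\]
Here $s$ is the radius, $\gamma$ is a connection form, $\mu_E$ is the pull-back of $\mu|_E$, and $c$ is a constant. Let $\psi(s)\geq0$ be a cut-off function equal to $1$ near $s=0$. For $a=\chi\psi\re(e^{iz}\sigma)$ we get
\[
F=-\chi\,\d\psi\wedge\re(e^{iz}\sigma)+\chi^2\psi^2\,\sigma_1\wedge\sigma_2 .
\]
Then $F\wedge F=0$ and $F\wedge\mu=\chi^2\psi^2\sigma_1\wedge\sigma_2\wedge\mu$. The last form is positive where $\chi\psi>0$, and $F=0$ elsewhere. So $\mu+tF$ is non-degenerate for all $t\geq0$, and $\mu$ is non-degenerate on $\ker F$. These two conditions, together with $F\wedge F\geq0$, define a c-symplectic confoliation.
\end{proof}

\section{Contact approximations}
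\label{sec:approx}

\subsection{Tame and strict approximations}
\label{sec:tame_strict}

Let $\xi_j=\ker\alpha_j$ be contact structures that converge in $C^l$, $l\geq1$, to a c-symplectic confoliation $(\eta,\CS_{\eta,\mu})$. The following is taken from \cite[Section 7]{GY}.

The approximation is \textbf{tame} if there are complex structures $J_j$ on $\xi_j$, tamed by $\d\alpha_j$, that converge in $C^l$ to a complex structure $J$ on $\eta$ that is tamed by $\mu$ and satisfies \eqref{eq:ET}, with equality only on $\cK_\eta$.

Of the definition of a \textbf{strict} approximation we use only one consequence. Let $p$ be a point where $\cK_\eta$ has rank $2k=2(n-m)$, and let $1\leq i\leq k$. Then suitable positive multiples of $\alpha_j\wedge\d\alpha_j^{m+i}$ converge uniformly near $p$ to a continuous form $\varrho$. Moreover, $\varrho\wedge\widetilde\mu^{k-i}>0$ at $p$ for every $2$-form $\widetilde\mu$ that restricts to $\mu$ on $\cK_\eta$ at $p$.

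\medskip

Let $L$ be as in Theorem \ref{thm:approx}, and let $\omega$ be a closed positive multiple of $\mu|_L$. Since $L$ is regular, it has a neighborhood $L\times B_2$ in which $\cK_\eta$ is tangent to the slices and $\eta$ is the pull-back of a contact structure on $B_2$. After shrinking and rescaling the ball, we may assume that $\eta$ is transverse to $\partial_z$. For large $j$, let $a_j$ and $F_j$ be the connection form and the curvature of $\xi_j$.

\begin{lem}
\label{lem:approx_compatible}
If the approximation is tame or strict, then there is $\Lambda$ such that $F_j(\cdot,y)$ is $\Lambda$-compatible with $\omega$ for all small $y$ and all large $j$. In the strict case one also has, for such $y$ and $j$,
\begin{equation}
\label{eq:strict}
|F_j^i|\leq C\,\frac{F_j^i\wedge\omega^{k-i}}{\omega^k},\qquad1\leq i\leq k .
\end{equation}
\end{lem}

\begin{proof}
The tame case is Lemma \ref{lem:tame}. In the strict case, pull $\omega$ back to $L\times B_2$. By the property just recalled and the compactness of $L$,
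\[
|\alpha_j\wedge\d\alpha_j^{m+i}|\leq C\,|\alpha_j\wedge\d\alpha_j^{m+i}\wedge\omega^{k-i}|
\]
near $L$ for large $j$, and the top-degree form on the right is positive.

Split the tangent bundle into the horizontal space of $\xi_j$ and the tangent space of the fibers. The component of $\alpha_j\wedge\d\alpha_j^{m+i}$ of full degree along the fibers is a positive constant times the product of $F_j^i$ with the contact volume form of the fibers. It is the only component that survives the product with $\omega^{k-i}$. This proves \eqref{eq:strict}.

Expanding in $t\geq0$, we deduce that $|(\omega+tF_j)^{k-1}|\leq C\,(\omega+tF_j)^k/\omega^k$. By Cramer's rule the inverse of $\omega+tF_j$ is uniformly bounded.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:approx}, part 1]
After shrinking and rescaling once more, the conclusion of Lemma \ref{lem:approx_compatible} holds on $L\times B_2$. We have $a_j\to0$ in $C^\infty$. By Lemma \ref{lem:gauge}(2), we may pass to coercive coordinates on $L\times B_1$ in which $\xi_j$ still converges to $\eta$, and $a_j$ to $0$, in $C^\infty$.

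Normalize $\alpha_j(\partial_z)=1$ and apply Proposition \ref{prop:gap} with $\rho=1$. Its constant can be taken independent of $j$, so the second alternative fails for large $j$. Hence $F_j=0$. But $F_j$ is non-degenerate, since $\xi_j$ is a contact structure.
\end{proof}

For part 2 the interpolation has to be replaced by a linear estimate. Given an almost complex structure $J$ on $L$, let $\mathcal D_Jb=((\d b)^{1,1},\d^*b)$ for $b\in\Omega^1(L)$, the type being taken with respect to $J$.

\begin{lem}
\label{lem:L1}
Assume that $H^1(L;\bR)=0$ and that $J$ is tamed by a symplectic form. There is $C$ such that $\|b\|_{L^1}\leq C\|\mathcal D_{J'}b\|_{L^1}$ for all $b$ and all $J'$ sufficiently $C^1$-close to $J$.
\end{lem}

\begin{proof}
A non-zero decomposable $2$-form has a non-zero $(1,1)$-part, so the symbol of $\mathcal D_J$ is injective. Suppose that $\mathcal D_Jb=0$. Then $\d b(v,Jv)=0$ for all $v$, so $\d b$ is $\Lambda$-compatible with the taming form for some $\Lambda$. Lemma \ref{lem:volume} gives $\d b=0$. So $b$ is harmonic, and $b=0$.

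The elliptic operator $\mathcal D_J^*\mathcal D_J$ is therefore invertible. For $p>\dim L$, it follows that $\mathcal D_J^*\colon W^{1,p}\to L^p$ has a bounded right inverse. If $J'$ is $C^1$-close to $J$, then $\mathcal D_{J'}^*$ is close to $\mathcal D_J^*$ in operator norm, so it has a right inverse $S'$ of uniformly bounded norm. Since $W^{1,p}\subset C^0$, for every bounded $1$-form $f$ we get
\[
\langle b,f\rangle=\langle\mathcal D_{J'}b,S'f\rangle\leq C\,\|\mathcal D_{J'}b\|_{L^1}\|f\|_{L^\infty}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}, part 2]
Now $m=0$ and $\alpha_j=\d z-a_j$, with $\epsilon_j=\|a_j\|_{C^1}\to0$. We shall find a closed leaf of $\xi_j$, which is absurd.

Let $G$ be the Green operator on functions, and fix $p>2n$. The operator $G\d^*$ is bounded from $L^p$ to $W^{1,p}\subset C^0$. So, for large $j$, the map $u\mapsto G\d^*(a_j(\cdot,u))$ is a contraction of the unit ball of $C^0(L)$. Its fixed point $u_j$ tends to $0$ in $W^{1,p}$. Then so does $a_j(\cdot,u_j)$, whence $u_j\to0$ in $W^{2,p}\subset C^1$. By bootstrapping, $u_j$ is smooth.

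The form $b_j=a_j(\cdot,u_j)-\d u_j$ is coclosed. Along the graph of $u_j$, formula \eqref{eq:S0} becomes
\begin{equation}
\label{eq:graph}
F_j=-\d b_j-b_j\wedge\partial_za_j,\qquad|b_j\wedge\partial_za_j|\leq C\epsilon_j|b_j| .
\end{equation}

In the strict case, \eqref{eq:strict} with $i=1$, \eqref{eq:graph} and Stokes' theorem give
\[
\|F_j\|_{L^1}\leq C\int_LF_j\wedge\omega^{n-1}\leq C\epsilon_j\|b_j\|_{L^1}.
\]
So $\|\d b_j\|_{L^1}\leq C\epsilon_j\|b_j\|_{L^1}$. By Lemma \ref{lem:L1}, applied to any $J$ tamed by $\omega$, we get $b_j=0$ for large $j$.

In the tame case, let $\omega'$ be a symplectic form on $L$ compatible with $J$. Restrict $J_j$ to the graph of $u_j$ and project it to $L$. This gives almost complex structures $J_j'$ that converge to $J$ in $C^1$ and satisfy $F_j(v,J_j'v)\geq0$. Let $\Phi_j$ be the $(n-1)$-st power of the $(1,1)$-part of $\omega'$ with respect to $J_j'$. These forms are uniformly positive of type $(n-1,n-1)$ for $J'_j$, and $\delta_j=\|\d\Phi_j\|_{C^0}\to0$. By \eqref{eq:graph} and Stokes' theorem,
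\[
\|F_j^{1,1}\|_{L^1}\leq C\int_LF_j\wedge\Phi_j\leq C(\delta_j+\epsilon_j)\|b_j\|_{L^1}.
\]
Hence $\|\mathcal D_{J'_j}b_j\|_{L^1}\leq C(\delta_j+\epsilon_j)\|b_j\|_{L^1}$, and Lemma \ref{lem:L1} again gives $b_j=0$ for large $j$.

In both cases the graph of $u_j$ is tangent to $\xi_j$.
\end{proof}

\subsection{Surface bundles over contact manifolds}

We use the following theorem of Ibort, Mart\'inez Torres and Presas \cite{IMP}. Let $\alpha$ be a contact form on a closed $(2m+1)$-manifold, and let $J$ be a complex structure on $\ker\alpha$ compatible with $\d\alpha$. Let $E$ be a Hermitian bundle of rank between $1$ and $m$, with a unitary connection $\nabla$. Write $\partial$ and $\bar\partial$ for the complex linear and antilinear parts of $\nabla$ along $\ker\alpha$. Then there are $C,\delta>0$ and, for all large $N$, sections $\sigma_N$ of $E$ such that
\begin{equation}
\label{eq:IMP}
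\begin{gathered}
|\sigma_N|\leq C,\qquad|\nabla\sigma_N-iN\alpha\,\sigma_N|\leq C\sqrt N,\qquad|\bar\partial\sigma_N|\leq C,\\
|\partial\sigma_N|\geq\delta\sqrt N\quad\text{wherever }|\sigma_N|\leq\delta .
\end{gathered}
\end{equation}
If the rank of $E$ exceeds $m$, then $E$ contains a trivial line bundle, and we can take $\sigma_N$ in it. For $m=0$ we take $\sigma_N=e^{iNz}$ in that line bundle, with $\alpha=\d z$ on $\bR/2\pi\mathbb{Z}$. Changing the connection by a fixed amount changes $\nabla\sigma_N$ by $O(1)$. So, with other constants, \eqref{eq:IMP} holds for $E$ of any positive rank and for any linear connection on it.

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Suppose first that the fiber is a sphere $L$, and that contact structures $\xi_j$ converge to $\eta$ in $C^\infty$. The sphere $L$ is a regular characteristic leaf. Near it, $F_j$ is a nowhere vanishing multiple of an area form $\omega$. So it is $\Lambda$-compatible with $\omega$ or with $-\omega$, for a fixed $\Lambda$. This is all that the proof of Theorem \ref{thm:approx}(1) uses, and we reach the same contradiction.

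\medskip

Suppose now that the genus is positive. Let $\dim Y=2m+1$ and $\xi=\ker\alpha$, and omit $\pi^*$ from the notation. The first real cohomology groups of the fibers form a flat bundle $E\to Y$. It carries the parallel symplectic form $w(\sigma,\sigma')=-\int\sigma\wedge\sigma'$. Choose a complex structure on $E$ compatible with $w$, so that $|\sigma|^2=w(\sigma,i\sigma)$, and let $\nabla$ be the flat connection.

Given a section $\sigma$ of $E$, choose a $1$-form $A$ on $M$ whose restriction to each fiber is closed and represents $\sigma$. Let $A'$ be another $1$-form on $M$, and put $\alpha_\epsilon=\alpha+\epsilon A+\epsilon^2A'$. We have $\d\alpha^{m+1}=0$, and $\alpha\wedge\d\alpha^m\wedge\d A=0$ because $\d A$ vanishes on the fibers. Therefore
\[
\alpha_\epsilon\wedge\d\alpha_\epsilon^{m+1}=(m+1)\,\epsilon^2\,\bigl(\alpha\wedge\d\alpha^m\wedge\d A'+\Theta\bigr)+O(\epsilon^3),
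\]
where
\[
\Theta=A\wedge\d A\wedge\d\alpha^m+\tfrac m2\,\alpha\wedge\d\alpha^{m-1}\wedge(\d A)^2 .
\]
Write $\Theta=\alpha\wedge\d\alpha^m\wedge\tau$, with $\tau$ a $2$-form along the fibers. Suppose that $\tau$ has positive integral on each fiber. Then, by Hodge theory on the fibers, we can choose $A'$ so that $\tau+\d A'$ is an area form on each of them. For small $\epsilon>0$ the form $\alpha_\epsilon$ is then a contact form, and we are done.

It remains to compute this integral. Let $\kappa$ be the $1$-form on $Y$ obtained by integrating $A\wedge\d A$ along the fibers. Since $\d A$ vanishes on the fibers, $\kappa$ does not change if we add to $A$ an exact form or a form that vanishes on the fibers. In a local trivialization we may thus take $A=\sum_l\sigma_l(y)\,\gamma_l$, where the $\gamma_l$ are fixed closed forms on the fiber. This gives $\kappa=w(\sigma,\nabla\sigma)$, and hence $\d\kappa(X,X')=2w(\nabla_X\sigma,\nabla_{X'}\sigma)$.

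Let $R$ be the Reeb field of $\alpha$, and let $e_1,\ldots,e_m$ be a unitary frame of $\xi$. The fiber integral of $(\d A)^2$ is $\d\kappa$, so
\begin{align*}
\int_{\text{fiber}}\tau&=\kappa(R)+\frac12\sum_l\d\kappa(e_l,Je_l)\\
&=w(\sigma,\nabla_R\sigma)+\sum_l\bigl(|\partial_{e_l}\sigma|^2-|\bar\partial_{e_l}\sigma|^2\bigr).
\end{align*}
For $\sigma=\sigma_N$ as in \eqref{eq:IMP}, this equals $N|\sigma_N|^2+|\partial\sigma_N|^2+O(\sqrt N)$, which is at least $\delta^2N-O(\sqrt N)$. It is positive everywhere for large $N$.
\end{proof}

\begin{thebibliography}{IMP00}

\bibitem[AW00]{AW} S.~J. Altschuler and L.~F. Wu, \emph{On deforming confoliations}, J. Differential Geom. 54 (2000), 75--97.

\bibitem[Bou02]{Bo} F.~Bourgeois, \emph{Odd dimensional tori are contact manifolds}, Int. Math. Res. Not. 2002, no.~30, 1571--1574.

\bibitem[Bre15]{Br} P.~Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015), 1344--1386.

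\bibitem[CG24]{CG} R.~Cardona and F.~Gironella, \emph{Fillability obstructions for high-dimensional confoliations}, arXiv:2410.06918.

\bibitem[CPS16]{CPS} R.~Casals, F.~Presas and S.~Sandon, \emph{Small positive loops on overtwisted manifolds}, J. Symplectic Geom. 14 (2016), 1013--1031.

\bibitem[Don06]{Do} S.~K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in: Inspired by S.~S. Chern, World Scientific, 2006, 153--172.

\bibitem[EP00]{EP} Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000), 1448--1476.

\bibitem[ET98]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[GY26]{GY} F.~Gironella and S.~Yu, \emph{On some rigidity results for high-dimensional confoliations}, arXiv:2610.13927.

\bibitem[IMP00]{IMP} A.~Ibort, D.~Mart\'inez Torres and F.~Presas, \emph{On the construction of contact submanifolds with prescribed topology}, J. Differential Geom. 56 (2000), 235--283.

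\bibitem[Ler04]{Le} E.~Lerman, \emph{Contact fiber bundles}, J. Geom. Phys. 49 (2004), 52--66.

\bibitem[Nir59]{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem[Ree52]{Re} G.~Reeb, \emph{Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees}, Actualit\'es Sci. Ind. 1183, Hermann, 1952.

\bibitem[Thu74]{Th} W.~Thurston, \emph{A generalization of the Reeb stability theorem}, Topology 13 (1974), 347--352.

\bibitem[Uhl82]{Uh} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\end{thebibliography}

\end{document}
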